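\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

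\begin{document}
\title[Duality for reductive pairs]{Branching laws and a duality principle for reductive pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a Discrete Series representation of a simple Lie group $G$ with admissible restriction to a proper noncompact reductive subgroup $H$. We show that the holographic operators into $\pi$ correspond to polynomials on the normal space to $H/L$ in $G/K$, and we recover the kernel of each operator from its polynomial by an explicit integral. We assume neither that $\pi$ is holomorphic nor that $H$ is symmetric. For semisimple symmetric pairs we deduce the canonical form of the duality theorem conjectured by {\O}rsted and Vargas. We also determine the subgroups to which $\pi$ restricts discretely and, for symmetric pairs, decide when the kernels separate variables.
\end{abstract}
\maketitle
\tableofcontents

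\section{Introduction}

A branching problem has two parts. One first asks which irreducible representations of a subgroup $H$ occur in a unitary representation of $G$, and how often. One then asks for the operators that carry out the decomposition: the embeddings, called holographic operators, and their adjoints, the symmetry breaking operators. For admissible restrictions of Discrete Series the first question has received several answers \cite{GW}, \cite{DV}, \cite{Pa}. This paper is about the second.

Let $G$ be a connected semisimple matrix Lie group with Cartan involution $\theta$ and maximal compact subgroup $K$. Let $H$ be a closed connected $\theta$-stable subgroup and $L=H\cap K$. The Discrete Series of lowest $K$-type $(\tau,W)$ is realized on a reproducing kernel space $H^2(G,\tau)\subset L^2(G\times_\tau W)$. Likewise we have $H^2(H,\sigma)\subset L^2(H\times_\sigma Z)$. A holographic operator $T:H^2(H,\sigma)\to H^2(G,\tau)$ has a smooth kernel $K_T:H\times G\to\Hom_\C(Z,W)$. Let $\cL=\cL_{W,H}$ be the span of the lowest $L$-types of the irreducible $H$-factors of $H^2(G,\tau)$.

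The duality principle of {\O}rsted and Vargas concerns an admissible restriction to a symmetric subgroup $H$, with associated subgroup $H_0$. In \cite{OV3} they obtain an isomorphism
\[
\Hom_H(H^2(H,\sigma),H^2(G,\tau))\simeq\Hom_L(Z,\mathbf H^2(H_0,\tau)),
\]
where $\mathbf H^2(H_0,\tau)\subset L^2(H_0\times_\tau W)$ is the sum of the Discrete Series of $H_0$ whose lowest $L$-types are the constituents of $W$. This isomorphism depends on the choice of an $L$-equivalence $\cL\simeq\cU(\h_0)W$, which is known to exist by a count of multiplicities. In \cite[Proposition 4.5, Theorem 4.6]{OV4} they remove the choice when $\pi$ and the embedding $H/L\to G/K$ are holomorphic. The orthogonal projector then gives the equivalence, and the isomorphism is restriction of $K_T(e,\cdot)$ to $H_0$. Its inverse is given by a formula of Nakahama \cite{Na}. They conjecture that the orthogonal projector works for every admissible restriction to a symmetric subgroup. The sequel \cite{OV5} is again devoted to the holomorphic symmetric setting.

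We prove the conjecture in Theorem~\ref{thm:sym}. It is a consequence of our main result, Theorem~\ref{thm:main}, in which $H$ need not be symmetric. There is then no group $H_0$, and its place is taken by the normal space $\s$ to $H/L$ in $G/K$. We construct an explicit space $\cM(\s)$ of $W$-valued polynomials on $\s$ and a canonical isomorphism
\[
\Hom_H(H^2(H,\sigma),H^2(G,\tau))\simeq\Hom_L(Z,\cM(\s)).
\]
We invert it by an integral over a compact Hermitian symmetric space, whose integrand is read off from a Gauss decomposition. This gives the kernel of every holographic and symmetry breaking operator. In particular it settles the examples left open in \cite[Section 5.1]{OV4}.

The proof has three steps. Theorem~\ref{thm:crit} shows that discrete decomposability forces a grading of $\g$ of depth at most two, adapted to $H$. For simple $G$ this leads to a classification, Corollary~\ref{cor:list}. Proposition~\ref{prop:low} describes $\cL$ by first order equations. Theorem~\ref{thm:model} writes every $K$-finite vector in terms of its leading Taylor polynomial.

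Section~\ref{sec:sep} treats the separation of variables formula of \cite[Theorem 4.11]{OV4}, which is also conjectured there to hold more generally. We show that it always holds to leading order. As an exact identity it needs a further hypothesis, even in the holomorphic setting (Example~\ref{ex:counter}). Theorem~\ref{thm:sep} gives the necessary and sufficient condition. Among non-holomorphic Discrete Series of simple groups, it is met only by one family, for $Sp(1,n)$.

The closest other work is that of Kitagawa. In \cite{Ki1} he identifies spaces of intertwining maps between cohomologically induced modules with those between generalized Verma modules, under a transitivity hypothesis. In \cite{Ki2} he characterizes discrete decomposability by associated varieties. We compare these and other results with ours as we go.

Two problems are not treated here. We do not compute the norms of the holographic operators, and we say nothing about the discrete spectrum of restrictions that are not discretely decomposable.

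\subsection{Notation}\label{sub:not}
German letters denote complexified Lie algebras, and a subscript $\R$ denotes the real form. We write $B$ for the Killing form of $\g$, and $\g=\fk+\p$, $\h=\fl+\p_\h$. Let $\s$ be the orthogonal complement of $\p_\h$ in $\p$, and $P$ the projector onto $\p_\h$ along $\s$. Put $\h_n=\p_\h+[\p_\h,\p_\h]$.

We call $(G,H)$ \emph{reduced} if no noncompact simple ideal of $\g_\R$ has its $\p$-part contained in $\p_\h$ or in $\s$. For simple $G$ this means that $H$ is noncompact and $H\neq G$. The excluded ideals split off, see \eqref{eq:split}.

Let $\ft\subset\fk$ be a Cartan subalgebra of $\g$, let $\lambda$ be the Harish-Chandra parameter of $H^2(G,\tau)$, and let $\Psi=\Psi_c\cup\Psi_n$ be the positive system it defines, with half sums $\rho_c,\rho_n$. The sum of the root spaces for $\pm\Psi_n$ is $\p^\pm$. In general it is not $K$-stable. The highest weight of $W$ is $\mu=\lambda+\rho_n-\rho_c$.

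We write $\pi$ for left translation and $V$ for the space of $K$-finite vectors in $H^2(G,\tau)$. Evaluation at $e$ identifies the lowest $K$-type of $V$ with $W$ and kills the other $K$-types. We call $V$ \emph{discretely decomposable} if it is a direct sum of irreducible $(\h,L)$-modules. We use the following known facts.
\begin{itemize}
\item[(F1)] The highest weight of a $K$-type of $V$ is $\mu$ plus a sum of roots in $\Psi_n$, and $W$ occurs once \cite[Theorem 9.20]{Kn}. A Discrete Series is determined by its lowest $K$-type.
\item[(F2)] An irreducible $(\h,L)$-submodule of $V$ is the Harish-Chandra module of a Discrete Series of $H$ \cite{GW}.
\item[(F3)] If $\pi$ is $H$-admissible, it is $L$-admissible \cite{DV}. If $\pi$ is $L$-admissible, then $V$ is discretely decomposable and contains all $L$-finite vectors \cite[Section 1]{Kob}.
\item[(F4)] If $V$ is discretely decomposable, then $P$ maps the associated variety $\Ad(K_\C)\p^+$ of $V$ into the nilpotent cone of $\p_\h$ \cite[Section 2 and Corollary 3.4]{Kob}. The sign convention for $\p^\pm$ does not matter, since $P$ is real.
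\end{itemize}
For $z\in Z$ let $g_z=K_\sigma(\cdot,e)^\star z$, where $K_\sigma$ is the reproducing kernel of $H^2(H,\sigma)$. These vectors form the lowest $L$-type, and $g_z(e)=d_\sigma z$ with $d_\sigma>0$. By \cite[Section 2]{OV4},
\begin{equation}\label{eq:ker}
K_T(e,\cdot)z=T(g_z),\qquad K_T(h,x)=K_T(e,h^{-1}x).
\end{equation}

\section{Analysis of discretely decomposable restrictions}

\subsection{A criterion}
\begin{thm}\label{thm:crit}
For a reduced pair $(G,H)$ the following are equivalent.
\begin{itemize}
\item[(a)] $V$ is discretely decomposable.
\item[(b)] $P$ preserves $\Ad(k)\p^+$ for every $k\in K$.
\item[(c)] There is $\xi\in\ft\cap[\p,\p]$ with $\beta(\xi)=1$ for all $\beta\in\Psi_n$, and the ideal $\fk_1$ of $\fk$ generated by $\xi$ normalizes $\p_\h$.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Let $U=P(\Ad(k)\p^+)$. By (F4), $U$ is isotropic for $B$. Since $U+\overline U=\p_\h$, we have $2\dim U\geq\dim\p_\h$. So $U$ equals its orthogonal space in $\p_\h$, which is $\p_\h\cap(\Ad(k)\p^+)^\perp=\p_\h\cap\Ad(k)\p^+$.

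(b)$\Rightarrow$(c). Let $\mathcal G$ be the set of projectors $\Ad(k)P\Ad(k)^{-1}$, $k\in K$, and let $\mathcal B$ be the real unital algebra it generates. Each $b\in\mathcal G$ satisfies (b), so $\mathcal B$ preserves $\p^\pm$. Let $X,Y\in\p^+$ with $bX=X$ and $bY=0$. Differentiating the identity $B(b\Ad(k)X,\Ad(k)Y)=0$ at $k=e$ gives $B(X,[A,Y])=0$ for all $A\in\fk$. Hence $[X,Y]=0$.

Put $t(X,Y,Z)=[[X,Y],Z]$ for $X,Y,Z\in\p^+$. By the previous paragraph and the Jacobi identity, $t$ vanishes on a triple of eigenvectors of $b$ unless the three eigenvalues agree. So $b$ can be moved from any argument of $t$ to any other. For $b,c\in\mathcal G$ we obtain
\begin{align*}
t(bcX,Y,Z)&=t(cX,bY,Z)=t(X,bY,cZ)\\
&=t(bX,Y,cZ)=t(cbX,Y,Z).
\end{align*}
Let $\mathcal I$ be the two-sided ideal of $\mathcal B$ generated by the commutators $bc-cb$. Moving left factors to the second argument, we get $t(\mathcal I\p^+,\p^+,\p^+)=0$.

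Let $\mathfrak r$ be the orthogonal complement of $\mathcal I\p_\R$ in $\p_\R$. It is stable under $K$ and $\mathcal B$, so $\mathcal I\mathfrak r=0$. Thus $\mathcal G$ restricts to a commuting family of projectors of $\mathfrak r$. Such a family is finite and $K$ is connected, so $P|_{\mathfrak r}$ commutes with $K$. The $\p$-parts of the noncompact simple ideals of $\g_\R$ are irreducible, pairwise inequivalent $K$-modules. Hence $\mathfrak r$ is a sum of some of them, and $P$ is $0$ or $1$ on each. Since the pair is reduced, $\mathfrak r=0$. Therefore $\mathcal I\p^+=\p^+$ and $t=0$.

It follows that the form $B([X,Y],[Z,U])$ on $\p$ vanishes when three of its arguments lie in $\p^+$. By conjugation the same is true for $\p^-$. So the operator $J$ equal to $\pm1$ on $\p^\pm$ annihilates this form, as well as $B$. Thus $J$ is a derivation of the Lie triple system $\p$. Since $[\p,\p]$ acts faithfully on $\p$, $J$ extends to a derivation of the semisimple algebra $\p+[\p,\p]$. This derivation is $\ad\xi$ for some $\xi$ in that algebra, and $\xi\in\ft$ because $J$ commutes with $\ad\ft$. By (b), $P$ commutes with $\ad(\Ad(k)\xi)$ for every $k$, and the elements $\Ad(k)\xi$ span $\fk_1$.

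The implication (c)$\Rightarrow$(a) is shown in the next subsection.
\end{proof}

\subsection{The gradings of $\g$ and $V$}\label{sub:grad}
In this subsection and in Section~\ref{sec:model} our only hypothesis is (c). In particular we may take $H=G$.

Let $\g_j$ be the $j$-eigenspace of $\ad\xi$. Then
\[
\g_{\pm1}=\p^\pm,\qquad \g_{\pm2}=[\p^\pm,\p^\pm]\subset\fk_1,\qquad \fk=\g_{-2}+\g_0+\g_2 .
\]
The roots of $\g_1+\g_2$ belong to $\Psi$, and $[\g_2,\g_1+\g_2]=0$. The spaces $\p_\h$ and $\s$ are the sums of their intersections $\p_\h^\pm$ and $\s^\pm$ with $\p^\pm$. Let $M$ be the centralizer of $\xi$ in $K$. It is connected, and $K/M$ is a compact Hermitian symmetric space, possibly a point.

Let $\tilde L$ be the identity component of the normalizer of $\p_\h$ in $K$, and $\tilde H=\tilde L\exp\p_{\h,\R}$. Then $\tilde\fl\supset\fl+\fk_1$.

For a module $E$ over $\fk$ or $\tilde\fl$, let $E^\sharp$ be the subspace killed by $\g_2$. Suppose $E$ is finite dimensional and irreducible. By highest weight theory, $E^\sharp$ is the eigenspace for the largest eigenvalue of $\xi$, and $E=\cU(\g_{-2})E^\sharp$. Moreover, $E^\sharp$ is irreducible under the centralizer of $\xi$ and determines $E$. We call the largest eigenvalue the \emph{height} of $E$. All $\tilde L$-types in a $K$-type have the height of that $K$-type. We put $F=W^\sharp$.

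Let $V_n$ be the sum of the $K$-types of $V$ of height $\mu(\xi)+n$. By (F1), $V=\bigoplus_{n\geq0}V_n$ is an orthogonal sum of finite dimensional spaces, and $V_0=W$. The $\tilde L$-types in different $V_n$ are inequivalent. Hence every $\tilde L$-stable subspace of $V$ is graded, and $V$ is $\tilde L$-admissible. By (F2) and (F3),
\begin{equation}\label{eq:dec}
V=\bigoplus\cA,
\end{equation}
where each $\cA$ is the Harish-Chandra module of a Discrete Series of $\tilde H$.

Both $\h$ and $\tilde\h$ are direct sums of $\h_n$ and an ideal contained in $\fk$. So $\cA$ is the tensor product of a Discrete Series module for $\h_n$ and a finite dimensional module for the complementary ideal. It is therefore a finite sum of irreducible $(\h,L)$-modules, whose lowest $L$-types add up to the lowest $\tilde L$-type of $\cA$. This proves (c)$\Rightarrow$(a). It also shows that $\cL$ depends only on $\h_n$, and that it is the sum of the lowest $\tilde L$-types of the summands in \eqref{eq:dec}.

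\subsection{The case of a simple group}
We say that $\Psi$ is \emph{quaternionic} if $\beta(h_\gamma)=1$ for all $\beta\in\Psi_n$, where $h_\gamma$ is the coroot of the highest root $\gamma$. The subalgebra $\mathfrak{su}_2(\gamma)$ then gives $\p_\R$ a quaternionic structure.

\begin{cor}\label{cor:list}
Let $G$ be simple and let $H\neq G$ be noncompact. Then $V$ is discretely decomposable exactly in the following cases.
\begin{itemize}
\item[(i)] $\Psi$ is holomorphic and $\p_{\h,\R}$ is a complex subspace of $\p_\R$.
\item[(ii)] $\Psi$ is quaternionic and $\p_{\h,\R}$ is stable under $\mathfrak{su}_2(\gamma)$.
\item[(iii)] Up to isomorphism, $(\g_\R,\h_{n,\R})$ is one of the standard pairs below, with $1\leq k<n$, and $\Psi_n=\{\beta:\beta(\xi)=1\}$.
\end{itemize}
\[
\begin{array}{llll}
\g_\R&\h_{n,\R}&\xi&\\ \hline
\mathfrak{su}(m,n)&\mathfrak{su}(m,k)&(1^a,(-1)^{m-a};0)&m\geq3,\ 0<a<m\\
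\mathfrak{so}(2m,n)&\mathfrak{so}(2m,k)&(1^{m-1},\pm1;0)&m\geq3\\
\mathfrak{sp}(m,n)&\mathfrak{sp}(m,k)&(1^m;0)&m\geq2
\end{array}
\]
In the first line $\xi$ is taken modulo scalar matrices.
\end{cor}

\begin{proof}
We make condition (c) explicit. Since $\g_2=[\g_1,\g_1]$, the element $\xi$ must be $1$ on the noncompact simple roots and $0$ on the compact ones. So $\xi$ exists if and only if the coefficients of the noncompact simple roots in $\gamma$ add up to $1$ or $2$. If the sum is $1$, then $\fk_1$ is the center of $\fk$, which gives (i). If the sum is $2$ and $\dim\g_2=1$, then $\xi=h_\gamma$, which gives (ii). We list the other sets of noncompact simple roots, in Bourbaki's numbering and up to diagram automorphisms.

Two roots of $A_N$ give the first line of the table. One root of $B_N$ or $D_N$, or the pair $\{\alpha_{N-1},\alpha_N\}$ of $D_N$, gives the second line. One root of $C_N$ gives the third. In these cases $\p_\R=\Hom_{\mathbb F}(\mathbb F^n,\mathbb F^p)$ with $\mathbb F^p=\C^m,\R^{2m},\mathbb H^m$, and $\fk_1$ acts through $\mathbb F^p$, irreducibly and with commutant $\mathbb F$. The stable subspaces are thus the spaces $\Hom_{\mathbb F}(U,\mathbb F^p)$ for subspaces $U\subset\mathbb F^n$. This gives (iii).

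In the remaining cases $\p_\R$ is irreducible under $\fk_1$, so there is no $H$. For $(E_7,\alpha_2)$, $(E_8,\alpha_1)$ and $(F_4,\alpha_4)$ we have $\fk_1=\fk$. For $(D_N,\{\alpha_1,\alpha_N\})$, $N\geq5$, and $(E_6,\{\alpha_1,\alpha_6\})$, the space $\p_\R$ is the module $\Lambda^2\C^N$ of $\mathfrak{su}(N)$ or $\C^{16}$ of $\mathfrak{so}(10)$, of complex type. For $(E_6,\alpha_3)$ and $(E_7,\alpha_6)$ it is the module $\Lambda^3\C^6$ of $\mathfrak{su}(6)$ or $\C^{32}$ of $\mathfrak{so}(12)$, of quaternionic type.
\end{proof}

\begin{rmk}
For symmetric $H$ the classification is due to Kobayashi and Oshima \cite{KO}, and a criterion in terms of an ideal of $\fk$ is due to Duflo and Vargas \cite{DV}. Admissible restrictions to $SL_2(\R)$ are classified in \cite{DGV}. Gradings of this kind are used in \cite{GW} and \cite{OW}. The point of Theorem~\ref{thm:crit} is that every reduced pair with a discretely decomposable restriction forces one. Kitagawa \cite{Ki2} proves, for all irreducible Harish-Chandra modules, that the condition in (F4) is sufficient and is equivalent to admissibility for the enlarged group $\tilde H$.
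\end{rmk}

\section{A polynomial model and an inversion formula}\label{sec:model}

\subsection{Equations for the lowest $L$-types}
A highest weight in $E\otimes\p$ is the highest weight of $E$ plus a weight of $\p$. Hence $\pi(\p)V_n\subset V_{n-1}+V_{n+1}$. For $X\in\p$ we write $\pi(X)=X^\downarrow+X^\uparrow$ accordingly. The operators $X^\downarrow$ commute with each other, because $\pi([X,Y])$ preserves degrees.

\begin{prop}\label{prop:low}
$\cL=\{v\in V: X^\downarrow v=0\text{ for all }X\in\p_\h\}$.
\end{prop}

\begin{proof}
Each summand $\cA$ in \eqref{eq:dec} is graded, and so is stable under $X^\downarrow$ for $X\in\p_\h$. Let $\cA'$ be the joint kernel of these operators in $\cA$. It is $\tilde L$-stable and contains the nonzero homogeneous component of $\cA$ of least degree. By (F1), it suffices to show that each $\tilde L$-type $E\subset\cA'\cap V_n$ is the lowest one.

Choose a Cartan subalgebra of $\tilde\fl_\R$ whose complexification contains $\ft\cap\fk_1$. It is also a Cartan subalgebra of $\tilde\h_\R$, since $\ad\xi$ is invertible on $\p_\h$. Choose a positive system for $\tilde\fl$ containing the roots of $\g_2$, with half sum $\delta_c$. Let $\delta_n$ be the half sum of the weights of $\p_\h^+$, and let $\nu$ be the highest weight of $E$.

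We first check that $\nu-\delta_n$ is dominant. The weight $\delta_n$ is orthogonal to the roots that vanish on $\xi$. Let $\alpha$ be a root of $\g_2$, with coroot $h_\alpha\in\ft\cap\fk_1$. Since $[\g_2,\p^+]=0$, the eigenvalues of $\ad h_\alpha$ on $\p^+$ are nonnegative. Hence $\delta_n(h_\alpha)\leq\rho_n(h_\alpha)$. Also, $\mu-\rho_n=\lambda-\rho_c$ is $\Psi_c$-dominant. So by (F1) the highest weight of every $K$-type of $V$ is at least $\rho_n(h_\alpha)$ on $h_\alpha$. The Weyl group of $M$ fixes $\rho_n$ and permutes the roots of $\g_2$. By convexity, every eigenvalue of $h_\alpha$ on $V^\sharp$ is at least $\rho_n(h_\alpha)$. In particular $\nu(h_\alpha)\geq\delta_n(h_\alpha)$.

Let $\mathbb S$ be the spin module of $\p_\h$, and let $\mathcal D=\sum_i\pi(X_i)\otimes c(X_i)$ be the Dirac operator on $\cA\otimes\mathbb S$. The weight $-\delta_n$ is the only weight of $\mathbb S$ on which $\xi$ is minimal, so it is an extreme weight of a constituent of $\mathbb S$. By the theorem of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}, $E\otimes\mathbb S$ contains an irreducible module $E'$ of extreme weight $\nu-\delta_n$. By the previous paragraph this is its highest weight. So $E'$ has height $\mu(\xi)+n-\delta_n(\xi)$.

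Every constituent of $V_{n+1}\otimes\mathbb S$ has height at least $\mu(\xi)+n+1-\delta_n(\xi)$. Since $E\subset\cA'$, the operator $\mathcal D$ maps $E'$ into this space. Hence $\mathcal DE'=0$. Let $\eta$ be the Harish-Chandra parameter of $\cA$, taken dominant for $\tilde\fl$. By Parthasarathy's formula \cite{Par}, $\mathcal D^2$ acts on $E'$ by a fixed nonzero multiple of $|\nu-\delta_n+\delta_c|^2-|\eta|^2$. Thus
\[
|\nu-\delta_n+\delta_c|=|\eta|.
\]

Let $\delta_n'$ be the half sum of the noncompact roots of $\tilde\h$ that are positive on $\eta$. By (F1), $\nu=\eta+\delta_n'-\delta_c+b_1$, where $b_1$ is a sum of such roots. The difference $b_2=\delta_n'-\delta_n$ is also a sum of such roots. Then $|\eta+b_1+b_2|=|\eta|$, which forces $b_1=b_2=0$. So $E$ is the lowest $\tilde L$-type.
\end{proof}

The proof gives two more facts that we use later. The lowest $\tilde L$-type of $\cA$ is its homogeneous component of least degree, and $\delta'_n=\delta_n$ for every $\cA$.

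\subsection{The symbol}
Let $\cP^n(\p,W)$ be the space of $W$-valued homogeneous polynomials of degree $n$ on $\p$, with the action $(kp)(X)=\tau(k)p(\Ad(k)^{-1}X)$. We define a $K$-map $\Sigma:V\to\cP(\p,W)$ by
\[
\Sigma(v)(X)=\frac{(-1)^n}{n!}(X^\downarrow)^nv,\qquad v\in V_n .
\]
For $v\in V_n$ and $X\in\p_\R$ we have
\begin{equation}\label{eq:symb}
v(\exp X)=\Sigma(v)(X)+O(|X|^{n+1}),\qquad \Sigma(X^\downarrow v)=-\partial_X\Sigma(v).
\end{equation}
The map $\Sigma$ is injective, by induction on $n$. Indeed, let $n\geq1$ and $\Sigma(v)=0$. Then $X^\downarrow v=0$ for all $X\in\p$, and Proposition~\ref{prop:low} with $H=G$ gives $v\in W\cap V_n=0$. The use of leading Taylor terms to study Discrete Series goes back to Schmid and to Hotta and Parthasarathy \cite{HP}.

We regard polynomials on $\p^-$, $\s$ or $\s^-$ as polynomials on $\p$, by means of the decomposition $\p=\p_\h^++\p_\h^-+\s^++\s^-$. The largest eigenvalue of $\xi$ on $\cP^n(\p,W)$ is $\mu(\xi)+n$, with eigenspace $\cP^n(\p^-,F)$. The corresponding spectral projector is
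\[
(P^\sharp p)(X)=P_F\,p(X_-).
\]
Here $X_-$ is the $\p^-$-component of $X$, and $P_F$ is the orthogonal projector of $W$ onto $F$. We define
\begin{equation}\label{eq:M}
\cM(\p)=\cU(\g_{-2})\cP(\p^-,F),\qquad \cM(\s)=\cU(\g_{-2})\cP(\s^-,F).
\end{equation}
Thus $\cM^n(\p)$ is a $K$-module, all its $K$-types have height $\mu(\xi)+n$, and $\cM^n(\p)^\sharp=\cP^n(\p^-,F)$. Comparing eigenvalues of $\xi$ gives $\Sigma(V_n^\sharp)\subset\cP^n(\p^-,F)$. Hence $\Sigma(V_n)\subset\cM^n(\p)$.

Let $\kappa$ be the operator on $\cM(\p)$ that acts on each $K$-type $E$ by the scalar $\dim E/\dim E^\sharp$. By Schur's lemma, with $dk$ of total mass one,
\begin{equation}\label{eq:kappa}
\int_KkP^\sharp k^{-1}\,dk=\kappa^{-1}\quad\text{on }\cM(\p).
\end{equation}

\subsection{The inversion formula}
In the complexification $G_\C$ let $N^\pm=\exp(\g_{\pm1}+\g_{\pm2})$. An element $y$ of the open set $N^-M_\C N^+$ factors uniquely, and holomorphically in $y$, as
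\[
y=\exp(\zeta(y)+A)\,m(y)\,u,\qquad \zeta(y)\in\p^-,\ A\in\g_{-2},\ m(y)\in M_\C,\ u\in N^+ .
\]
This set contains $\exp\p_\R$. To see this, let $*$ be the antiholomorphic anti-involution of $G_\C$ that inverts $K$ and fixes $\exp\p_\R$. If $\exp(X/2)=u_0an$ is the Iwasawa decomposition in $G_\C$ for $\Psi$, then $\exp X=n^*a^2n$ lies in the big Bruhat cell.

Let $\chi(m)=\det(\Ad(m)|_{\g_2})$, and let $\tau_1$ be the holomorphic representation of $M_\C$ on $F$ that extends $m\mapsto\chi(m)\tau(m)|_F$. For $p\in\cM(\p)$ and $y\in\exp\p_\R$ we write $y^k=k^{-1}yk$ and set
\begin{equation}\label{eq:J}
\mathcal J(p)(y)=\int_K\tau(k)\,\tau_1(m(y^k))^{-1}P_F\,\tau(k)^{-1}\,p\bigl(\Ad(k)\zeta(y^k)\bigr)\,dk .
\end{equation}
The integrand is a function on $K/M$.

\begin{thm}\label{thm:model}
The map $\Sigma$ is a $K$-isomorphism of $V$ onto $\cM(\p)$. For all $v\in V$ and $y\in\exp\p_\R$,
\[
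v(y)=\mathcal J(\kappa\Sigma(v))(y).
\]
\end{thm}

\begin{proof}
Let $I$ be the space of holomorphic functions $\varphi:N^-M_\C N^+\to F$ that are polynomial on $N^-$ and satisfy $\varphi(ymu)=\tau_1(m)^{-1}\varphi(y)$ for $m\in M_\C$, $u\in N^+$. With the action $\varpi$ by left translation, $I$ is the $(\g,M)$-module produced from the module $\tau_1$ of $\g_0+\g_1+\g_2$. Note that $\tau_1$ is the tensor product of $\Lambda^{\rm top}(\g_1+\g_2)$ with the $M$-module of highest weight $\lambda-\rho_c-\rho_n$. Let $r=\dim\g_2$. We use two standard results.

First, the derived Zuckerman functor module $\Gamma^r(I)$ is isomorphic to $V$. This is the construction of Discrete Series by cohomological induction, together with induction in stages \cite[Chapters V and XI]{KV}.

Second, $\Gamma^j(I)$ is the relative Lie algebra cohomology $H^j(\fk,M;\mathcal F)$, where $\mathcal F=R(K)\otimes I$ is the space of $K$-finite functions $\phi:K\to I$ \cite{DVe}, \cite[6.2, 6.3]{Wa}. The cohomology is taken for the tensor product of right translation and $\varpi$. Its $(\g,K)$-module structure is induced by left translation and by
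\[
(X\phi)(k)=\varpi(\Ad(k)^{-1}X)\phi(k),\qquad X\in\g .
\]
The cochains are $C^j=\Hom_M(\Lambda^j(\g_2+\g_{-2}),\mathcal F)$. The differential has no bracket terms, since brackets of elements of $\g_2+\g_{-2}$ lie in $\g_0$. Fix $0\neq\omega\in\Lambda^r\g_2$.

\emph{Step 1: a functional.} For $c\in C^r$ put
\[
\ell(c)=\int_K\tau(k)\,[c(\omega)(k)](e)\,dk\in W .
\]
This is a $K$-map. If $c$ is a coboundary, then $c(\omega)$ is a sum of terms $R_A\phi+\varpi(A)\phi$ with $A\in\g_2$. We have $(\varpi(A)\varphi)(e)=0$ for $\varphi\in I$, by right $N^+$-invariance. The term $R_A\phi$ also contributes zero, by integration by parts and $\tau(A)F=0$. So $\ell$ defines a $K$-map $\Gamma^r(I)\to W$.

\emph{Step 2: cocycles.} For $q\in\cP(\p^-,F)$ let $\tilde q(y)=\tau_1(m(y))^{-1}q(\zeta(y))$. Then $\tilde q\in I$, and $\varpi(m)\tilde q=\chi(m)\widetilde{mq}$ for $m\in M$. Also $\varpi(\g_{-2})\tilde q=0$, because $\g_{-2}$ is central in $\g_{-1}+\g_{-2}$. For $p\in\cM(\p)$ define $c_p$ to be zero on $\g_{-2}\wedge\Lambda^{r-1}(\g_2+\g_{-2})$, and
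\[
c_p(\omega)(k)=\bigl(P^\sharp k^{-1}p\bigr)^{\sim}.
\]
The factor $\chi$ makes $c_p$ equivariant for $M$. So $p\mapsto c_p$ is a $K$-map into $C^r$. The coboundary $dc_p$ can be nonzero only on elements $A\wedge\omega$ with $A\in\g_{-2}$, where its value is $(R_A+\varpi(A))c_p(\omega)$. The second term is zero as just noted, and the first is zero because $P^\sharp A=0$. Thus $c_p$ is a cocycle.

By \eqref{eq:kappa}, $\ell(c_w)=\kappa^{-1}w$ for $w\in W=\cM^0(\p)$. So $\ell\neq0$ on $\Gamma^r(I)$. Since $W$ occurs once in $V$, we may normalize the isomorphism $\Gamma^r(I)\simeq V$ so that $\ell$ becomes evaluation at $e$. Let $v_p\in V$ be the class of $c_p$.

\emph{Step 3: Taylor series.} For $X\in\p_\R$, the $j$-th derivative of $v_p(\exp tX)$ at $t=0$ is
\[
\ell((-X)^jc_p)=\int_K\tau(k)\bigl[\varpi(-\Ad(k)^{-1}X)^jc_p(\omega)(k)\bigr](e)\,dk .
\]
This is also the $j$-th derivative at $t=0$ of
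\[
\int_K\tau(k)\,[c_p(\omega)(k)](k^{-1}\exp(tX)k)\,dk=\mathcal J(p)(\exp tX).
\]
Both functions of $t$ are real analytic on $\R$. Hence $v_p=\mathcal J(p)$ on $\exp\p_\R$.

Let $p\in\cM^n(\p)$. Comparing heights gives $v_p\in V_n$. We have $m(\exp X)=e+O(|X|)$ and $\zeta(\exp X)=X_-+O(|X|^2)$. So the Taylor term of degree $n$ of $\mathcal J(p)(\exp X)$ is $\int_K(kP^\sharp k^{-1}p)(X)\,dk$. By \eqref{eq:symb} and \eqref{eq:kappa}, $\Sigma(v_p)=\kappa^{-1}p$. As $\Sigma$ is injective, both assertions follow.
\end{proof}

\begin{rmk}
For holomorphic $\Psi$ we have $M=K$ and $\kappa=1$, and the theorem reduces to Harish-Chandra's realization on a bounded domain. Formula \eqref{eq:J} is modeled on Flensted-Jensen's integral for the lowest $K$-type \cite{FJ} and on the Penrose transform. The abstract $K$-module structure of $V$ is known from Blattner's formula, see also \cite{OW}.
\end{rmk}

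\section{Duality Theorem}

\subsection{Statement and proof for reductive pairs}
\begin{thm}\label{thm:main}
Let $(G,H)$ be a reduced pair, and assume that $H^2(G,\tau)$ is $H$-admissible. Then condition {\rm (c)} of Theorem~\ref{thm:crit} holds, and:

a) $\Sigma$ is a degree preserving $L$-isomorphism of $\cL$ onto $\cM(\s)$.

b) For each Discrete Series $H^2(H,\sigma)$, the rule $\Phi_T(z)=\Sigma(K_T(e,\cdot)z)$ defines a linear bijection
\[
\Hom_H(H^2(H,\sigma),H^2(G,\tau))\ni T\longmapsto\Phi_T\in\Hom_L(Z,\cM(\s)).
\]

c) The inverse is given as follows. For $h\in H$ and $x\in G$ write $h^{-1}x=yk$, with $y\in\exp\p_\R$ and $k\in K$. Then
\[
K_T(h,x)z=\tau(k)^{-1}\mathcal J(\kappa\Phi_T(z))(y).
\]

d) $T$ is determined by the restriction of $K_T(e,\cdot)$ to $\exp\s_\R$. If $\fk_1\subset\fl$, then $\Phi_T(z)$ is the leading Taylor term of $\s_\R\ni Y\mapsto K_T(e,\exp Y)z$, and $\kappa$ acts on it by $\dim Z/\dim Z^\sharp$.
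\end{thm}

\begin{proof}
Condition (c) follows from (F3) and Theorem~\ref{thm:crit}. By Proposition~\ref{prop:low}, \eqref{eq:symb} and Theorem~\ref{thm:model}, $\Sigma(\cL)$ is the space of polynomials in $\cM(\p)$ that are constant along $\p_\h$. That is,
\[
\Sigma(\cL)=\cM(\p)\cap\cP(\s,W).
\]
This is an $\tilde L$-module, and its $\sharp$-part is $\cP(\p^-,F)\cap\cP(\s,W)=\cP(\s^-,F)$. Hence it equals $\cM(\s)$. This proves a).

By (F1) and (F2), the $Z$-isotypic part of $\cL$ is the sum of the lowest $L$-types of the factors equivalent to $H^2(H,\sigma)$. There are finitely many such factors. By Schur's lemma, $T\mapsto(z\mapsto T(g_z))$ is a bijection
\begin{equation}\label{eq:HomL}
\Hom_H(H^2(H,\sigma),H^2(G,\tau))\to\Hom_L(Z,\cL).
\end{equation}
Now b) follows from a) and \eqref{eq:ker}, and c) follows from Theorem~\ref{thm:model} and \eqref{eq:ker}.

Let $0\neq v\in\cL$, and let $v_n$ be its nonzero component of least degree. By a), $\Sigma(v_n)$ is a nonzero polynomial on $\s$. By \eqref{eq:symb}, it is the leading term of $v$ along $\exp\s_\R$. So $v$ does not vanish identically there. If $\fk_1\subset\fl$, the height of $Z$ determines the degree, so $T(g_z)$ is homogeneous. Finally, the ratio $\dim E/\dim E^\sharp$ depends only on the $\fk_1$-type of $E$. This proves d).
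\end{proof}

\begin{rmk}
Part a) uses only discrete decomposability. Under that hypothesis b), c) and d) hold, with the same proof, for those $T$ that send $L$-finite vectors into $V$. Infinite multiplicities are then allowed, and the restriction is admissible if and only if $\cM(\s)$ is $L$-admissible.

In the holomorphic case $\cM(\s)=\cP(\s^-,W)$, and a) is the classical description of \cite{JV}, \cite{KP}, \cite{OV4}. Once Theorem~\ref{thm:crit} is known, the dimensions in b) can also be obtained by applying \cite{Ki1} to $\tilde H$. To our knowledge, the canonical map and its explicit inverse are new outside the holomorphic setting.
\end{rmk}

\subsection{Symmetric pairs}
Let $H=(G^\iota)_0$ for an involution $\iota$ that commutes with $\theta$. The associated subgroup is $H_0=(G^{\iota\theta})_0$, and $\h_0=\fl+\s$. Put $\cN=\cU(\h_0)W$. Let $Q$ be the orthogonal projector onto the closure of $\cN$, and let $r_0$ be restriction of functions to $H_0$. Here the pair need not be reduced.

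\begin{thm}\label{thm:sym}
Let $(G,H)$ be any symmetric pair, and assume that $H^2(G,\tau)$ is $H$-admissible. Then $Q$ maps $\cL$ bijectively onto $\cU(\h_0)W$. Consequently $T\mapsto\bigl(z\mapsto r_0(K_T(e,\cdot)z)\bigr)$ is a bijection
\[
\Hom_H(H^2(H,\sigma),H^2(G,\tau))\to\Hom_L(Z,\mathbf H^2(H_0,\tau)).
\]
\end{thm}

\begin{proof}
We prove the first assertion assuming only that $V$ is discretely decomposable. Write $\g=\g'\oplus\g''\oplus\g'''$, where $\g''$ is the sum of the noncompact simple ideals with $\p$-part in $\p_\h$, and $\g'''$ is the sum of those with $\p$-part in $\s$. Then $V=V'\otimes V''\otimes V'''$ and $\h_n=\h_n'\oplus\g''$. The symmetric pair $(\g',\h\cap\g')$ is reduced. Since $V$ is a sum of irreducible $\h_n'$-modules, so is $V'$, and condition (c) holds for this pair. As $\cL$ depends only on $\h_n$,
\begin{equation}\label{eq:split}
\cL=\cL'\otimes W''\otimes V''',\qquad \cN=\cN'\otimes W''\otimes V''' .
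\end{equation}
So we may assume that the pair is reduced.

The space $\cN=\sum_j\pi(\s)^jW$ is $\tilde L$-stable, hence graded. Thus $Q$ maps $\cL_n=\cL\cap V_n$ into $\cN_n=\cN\cap V_n$. Let $v\in\cL_n$ with $Qv=0$. Then $v$ is orthogonal to $\pi(Y)^nW$ for all $Y\in\s_\R$, so $\Sigma(v)$ vanishes on $\s$. By Theorem~\ref{thm:main} a), $v=0$.

It remains to show that $\dim\cN_n\leq\dim\cL_n$. Since $\fk_1$ normalizes $\s$, Proposition~\ref{prop:low} applies to $H_0$ and gives $W\subset\cL_{W,H_0}$. Inequivalent Discrete Series have inequivalent lowest $L$-types. Hence $\cN$ is a sum of Discrete Series modules for $H_0$ whose lowest $L$-types add up to $W$. By Proposition~\ref{prop:low} again, a vector of $\cN$ killed by all $Y^\downarrow$, $Y\in\s$, lies in $W$. Induction on $n$ and \eqref{eq:symb} now show that $v\mapsto\Sigma(v)|_\s$ is injective on $\cN_n$. By \eqref{eq:M}, restriction to $\s$ maps $\cM^n(\p)$ into $\cM^n(\s)$. Therefore $\dim\cN_n\leq\dim\cM^n(\s)=\dim\cL_n$.

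For the second assertion we recall from \cite[Theorem 3.1 i) and Section 3.2]{OV3} that $r_0=r_0Q$, and that $r_0$ maps the closure of $\cN$ isomorphically onto $\mathbf H^2(H_0,\tau)$. By $L$-admissibility, $\cN$ is the space of $L$-finite vectors in its closure. We conclude by \eqref{eq:HomL}, which holds for any pair.
\end{proof}

For a reduced pair, the inverse of $Q|_\cL$ is $u\mapsto\Sigma^{-1}(\Sigma(u)|_\s)$. There is a second natural equivalence, which extends \cite[Proposition 4.2]{OV4}.

\begin{prop}\label{prop:D}
If moreover the pair is reduced, there is a $K$-automorphism $D$ of $V$ with $D(\cL)=\cN$.
\end{prop}

\begin{proof}
Identify $\cP(\p^-,F)$ with $S(\p^+)\otimes F$ by means of $B$. The operators $\pi(Y)$, $Y\in\p^+$, preserve $V^\sharp$ and commute there. So $Y^n\otimes f\mapsto\pi(Y)^nf$ defines an $M$-map $\mathsf m:S^n(\p^+)\otimes F\to V_n^\sharp$. If $v\in V_n^\sharp$ is orthogonal to its image, then $P^\sharp\Sigma(v)=0$, so $v=0$. Thus $\mathsf m\circ\Sigma$ is an $M$-automorphism of $V_n^\sharp$. By highest weight theory it extends to a $K$-automorphism $D$ of $V_n$. We have
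\[
D(\cL_n)=\cU(\g_{-2})\,\mathsf m(S^n(\s^+)\otimes F)\subset\cN_n,
\]
and the dimensions agree by Theorem~\ref{thm:sym}.
\end{proof}

\section{Separation of variables and examples}\label{sec:sep}

In this section the pair is reduced and the restriction is admissible. We say that $T$ \emph{separates variables} if
\begin{equation}\label{eq:sep}
T(g)(hx)=d_\sigma^{-1}K_T(e,x)g(h)
\end{equation}
for all $g\in H^2(H,\sigma)$, $h\in H$ and $x\in\exp\s_\R$. Up to normalization, this is the formula of \cite[Theorem 4.11]{OV4}. By equivariance it is enough to test $h=e$. Write $g=g_z+g'$ with $z=g(e)/d_\sigma$, so that $g'(e)=0$. Then \eqref{eq:sep} says that $T(g')$ vanishes on $\exp\s_\R$. The condition $g'(e)=0$ means that $g'$ is orthogonal to the lowest $L$-type. So, as $\sigma$, $T$ and $g'$ vary, the vectors $T(g')$ span a dense subspace of $\cL^\perp$.

\subsection{The formula to leading order}
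\begin{prop}
Assume that $\Phi_T$ takes values in $\cM^n(\s)$. Then for $g\in H^2(H,\sigma)$, $h\in H$ and $Y\to0$ in $\s_\R$,
\[
T(g)(h\exp Y)=d_\sigma^{-1}\Phi_T(g(h))(Y)+O(|Y|^{n+1}).
\]
\end{prop}

\begin{proof}
Take $h=e$. For $g_z$ the claim is \eqref{eq:symb}. By the observation after Proposition~\ref{prop:low}, the image of $T$ lies in the closure of $(\cL\cap V_n)\oplus\bigoplus_{j>n}V_j$. Since $T(g')\perp\cL$, it follows that $T(g')$ is orthogonal to $\pi(Y)^jW$ for $j\leq n$. So its Taylor terms of degree at most $n$ vanish.
\end{proof}

\subsection{The exact formula and normal derivatives}
Let $\fc$ be the orthogonal complement of $\fl$ in $\fk$.

\begin{thm}\label{thm:sep}
Assume that $(G,H)$ is symmetric and that $G$ has no compact factor. The following are equivalent.
\begin{itemize}
\item[(1)] Every holographic operator into $H^2(G,\tau)$ separates variables.
\item[(2)] $\cL=\cU(\h_0)W$.
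\item[(3)] $\tau(\fc)=0$, and $B([X,Y],[X,Y])=0$ for all $X\in\p_\h^-$, $Y\in\s^+$.
\end{itemize}
If $G$ is simple and $\Psi$ is not holomorphic, they hold if and only if $\g_\R\simeq\mathfrak{sp}(1,n)$ and $\tau$ is trivial on $\mathfrak{sp}(n)$.
\end{thm}

By \cite[Proposition 6.1]{OV3}, (2) says that every symmetry breaking operator is given by normal derivatives. For holomorphic $\Psi$ this property is studied in \cite{KP} and characterized in \cite{OV5}.

\begin{proof}
By the discussion after \eqref{eq:sep}, (1) means $\cL^\perp\subset\ker r_0=\cN^\perp$. Since both spaces are graded, this is $\cN\subset\cL$. By Theorem~\ref{thm:sym} it is equivalent to (2).

The elements of $\fc$ exchange $\p_\h$ and $\s$, and $\fk=[\p,\p]$ acts faithfully on $\p$. Hence $\tilde\fl=\fl$. It follows that $[\fk_1,\fc]\subset\fk_1\cap\fc=0$. So $\fc=[\p_\h,\s]$ lies in $\g_0$, and it is spanned by $[\p_\h^-,\s^+]$ and its conjugate. Consequently $\tau(\fc)=0$ if and only if $[\p_\h^-,\s^+]$ kills $F$.

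For a $B$-nondegenerate subspace $\mathfrak a$ of $\g$, let $\Omega_{\mathfrak a}$ be the sum of the squares of a $B$-orthonormal basis. Then
\begin{equation}\label{eq:cas}
\Omega_\h+\Omega_{\h_0}=\Omega_\g+\Omega_\fl-\Omega_\fc .
\end{equation}
The operators $\Omega_\h,\Omega_\g,\Omega_\fl$ preserve $\cL$. So $\Omega_{\h_0}$ preserves $\cL$ if and only if $\Omega_\fc$ does. By Theorem~\ref{thm:main} a), this happens if and only if $\Omega_\fc$ preserves $S(\s^+)\otimes F$ inside $S(\p^+)\otimes F$. Let $\{C_i\}$ be an orthonormal basis of $\fc$, and let $Y\in\s^+$, $f\in F$. Modulo $S(\s^+)\otimes F$, the vector $\Omega_\fc(Y^n\otimes f)$ equals
\[
2nY^{n-1}\sum_i[C_i,Y]\otimes\tau(C_i)f+n(n-1)Y^{n-2}\sum_i[C_i,Y]^2\otimes f .
\]
The two terms have different degrees in $\p_\h^+$. Evaluated at $X\in\p_\h^-$, the two sums are $\tau([Y,X])f$ and $B([Y,X],[Y,X])f$. Hence (3) holds if and only if $\Omega_{\h_0}$ preserves $\cL$. In particular (2) implies (3).

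Assume (3). Then $W$ is $L$-irreducible, so $\cN$ is irreducible and $\Omega_{\h_0}$ acts on it by a scalar. Since $\Omega_{\h_0}$ preserves $\cL$ and commutes with the injective map $Q|_\cL$, it acts on $\cL$ by the same scalar. Let $v$ lie in the lowest $L$-type of an $H$-factor with parameter $\eta$. The right side of \eqref{eq:cas} commutes with the map $D$ of Proposition~\ref{prop:D}. So $Dv$ has the same $\Omega_\h$-eigenvalue and the same $L$-type as $v$.

Suppose that $Dv$ has a nonzero component in a summand of \eqref{eq:dec} with parameter $\eta'$. Then $|\eta'|=|\eta|$. By (F1) and the equality $\delta'_n=\delta_n$, we have $\eta=\eta'+b$, where $b$ is a sum of roots positive on $\eta'$. So $b=0$, and the component lies in the lowest $L$-type. Thus $\cN=D(\cL)\subset\cL$, which gives (2).

Now let $G$ be simple and $\Psi$ not holomorphic. We use Corollary~\ref{cor:list}. Consider first case (iii), together with the quaternionic case for $\mathfrak{sp}(1,n)$, which is the third line of the table with $m=1$. Decompose the standard representation under $\xi$ as $U_1+U_0+U_{-1}$, and write $U_0=U_0'+U_0''$ according to $n=k+(n-k)$. Elements $X\in\p_\h^-$ and $Y\in\s^+$ act as
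\[
X:U_1\to U_0'\to U_{-1},\qquad Y:U_{-1}\to U_0''\to U_1,
\]
and by zero on the other summands. So $(XY)^2=0$ and $\tr([X,Y]^2)=-2\tr(X^2Y^2)$. For $\mathfrak{su}$, $\mathfrak{so}$ and $\mathfrak{sp}$ respectively, the maps $Y^2:U_{-1}\to U_1$ span all, all symmetric, or all skew matrices. The maps $X^2$ span the dual space. The trace therefore vanishes identically exactly for $\mathfrak{sp}(1,n)$. In that case $0\neq\fc\subset\mathfrak{sp}(n)_\C$, so $\tau(\fc)=0$ means that $\tau$ is trivial on $\mathfrak{sp}(n)$.

It remains to exclude (3) in the other quaternionic cases. Let $A$ span $\g_{-2}$, and put $q(U)=B((\ad U)^4A,A)$ for $U\in\p^+$. This quartic form is invariant under $\iota$ and $\fc$. Let $X'\in\p_\h^+$, $Y\in\s^+$ and $X=[X',A]\in\p_\h^-$. We have $[X',Y]\in\fc\cap\g_2=0$. So the part of $q(X'+Y)$ of bidegree $(2,2)$ is $6B([X,Y],[X,Y])$. The parts of odd degree in $Y$ vanish by $\iota$-invariance. If (3) holds, then $q(X'+Y)=q(X')+q(Y)$, and invariance under $C\in\fc$ gives
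\[
dq_{X'}([C,Y])=0=dq_Y([C,X']).
\]
Since $\g$ is simple, $[\fc,\s]=\p_\h$ and $[\fc,\p_\h]=\s$. Hence $q=0$.

However, outside $\mathfrak{sp}(1,n)$ a noncompact simple root $\beta$ of a quaternionic system is long. The roots $\beta,\gamma-\beta\in\Psi_n$ then generate a subalgebra $\mathfrak{sl}_3$. The sum $U$ of their root vectors is a principal nilpotent element of it, so $q(U)\neq0$. This is a contradiction.
\end{proof}

\begin{examp}\label{ex:counter}
Let $H$ be the diagonal in $SU(1,1)\times SU(1,1)$, and let $\pi$ be the tensor product of the holomorphic Discrete Series of lowest weights $a,b\geq2$. Let $w$ span $W$, and normalize the raising operators $E_1,E_2$ so that $\|E_1^iE_2^jw\|^2=i!\,(a)_i\,j!\,(b)_j$. The vector $(E_1+E_2)^2w$ is of the form $T(g')$ with $g'(e)=0$, while $(E_1-E_2)^2w\in\cN$. Their inner product is
\[
2a(a+1)-4ab+2b(b+1)=2(a-b)^2+2(a+b)>0 .
\]
So $T(g')$ does not vanish on $H_0$, and \eqref{eq:sep} fails. Thus \cite[Theorem 4.11]{OV4}, as stated in the arXiv version, requires an additional hypothesis such as (3).
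\end{examp}

\subsection{Examples of kernels}
Let $\Psi$ be quaternionic, let $\mathfrak{su}_2(\gamma)\subset\fl_\R$, and let $W=S^d(\C^2)$, with the other factors of $K$ acting trivially. Then
\[
\cM^j(\s)\simeq S^{d+j}(\C^2)\boxtimes S^j(\s^+),\qquad \kappa=d+j+1,
\]
and $K/M$ is a two dimensional sphere. For $y\in\exp\p_\R$ the ingredients of \eqref{eq:J} are read off from
\[
\Ad(y)X_\gamma\equiv a(y)\bigl(X_\gamma+[\zeta(y),X_\gamma]\bigr)\mod\g_0+\g_{-1}+\g_{-2},
\]
where $X_\gamma$ spans $\g_2$, $a(y)>0$, and $\tau_1(m(y))=a(y)^{(d+2)/2}$. This covers the pair $(\mathfrak e_{6(2)},\mathfrak f_{4(4)})$ of \cite[Section 5.1]{OV4}, with $\s^+=\C^6$. It also covers the non-symmetric pair $(\mathfrak{so}(4,3),\g_{2(2)})$, with $\s^+=\C^2$.

For $Sp(1,n)$ the integral can be evaluated. Let $|X|$ be the operator norm of $X\in\p_\R$ in the standard representation. Applying $\exp X$ to the highest weight vector of that representation gives $a(\exp X)=\cosh^2|X|$ and $\zeta(\exp X)=|X|^{-1}\tanh|X|\,X_-$. By \eqref{eq:kappa},
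\[
K_T(e,\exp X)z=(\cosh|X|)^{-d-2}\,\Phi_T(z)\Bigl(\frac{\tanh|X|}{|X|}X\Bigr).
\]
Compare the realization on the quaternionic ball in \cite{LZ}. For $H=Sp(1,k)\times Sp(n-k)$, Theorem~\ref{thm:sep} and \eqref{eq:sep} now give every holographic operator in closed form.

The remaining pair of \cite[Section 5.1]{OV4} is $(Spin(2m,2),Spin(2m,1))$. There $\s^+=\C^m$, and \eqref{eq:J} is an integral over $SO(2m)/U(m)$.

\section{Partial list of symbols and definitions}
\noindent
- $\s$, $P$, $\h_n$, $\p^\pm$, $V$, $g_z$, $d_\sigma$, reduced pair: Section~\ref{sub:not}.\\
- $\xi$, $\fk_1$: Theorem~\ref{thm:crit}.\\
- $\g_j$, $M$, $\tilde L$, $\tilde H$, $E^\sharp$, $F$, $V_n$, height: Section~\ref{sub:grad}.\\
- $X^\downarrow$, $\Sigma$, $P^\sharp$, $\cM(\p)$, $\cM(\s)$, $\kappa$, $\zeta$, $m$, $\tau_1$, $\mathcal J$: Section~\ref{sec:model}.\\
- $\cL$: the span of the lowest $L$-types of the $H$-factors.\\
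- $\cN=\cU(\h_0)W$, and $Q$ is the orthogonal projector onto its closure.

\end{document}
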